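\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{lmodern}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}

\title{On the Complexity and Semidefinite Representability of Quadratic Submodular Minimization over the Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a submodular quadratic function can be minimized exactly over
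$[0,1]^n$ in strongly polynomial time. This settles a question of Burer,
Natarajan, and Willemsen, who gave a semidefinite relaxation that is tight
for $n \le 3$. We also show that, for $n \ge 4$, no semidefinite relaxation
of any size is tight on all submodular instances. The algorithm applies to
multi-product pricing and to moment problems in every dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

Submodularity is one of the few structures other than convexity that make
global minimization tractable \citep{Lovasz}. A function $f$ on $\R^n$ is
{\em submodular\/} if
\[
f(x \vee y) + f(x \wedge y) \le f(x) + f(y) \qquad \forall \ x,y \in \R^n,
\]
where $x \vee y$ and $x \wedge y$ are the componentwise maximum and minimum.
Over $\{0,1\}^n$, such functions can be minimized in strongly polynomial
time \citep{GLS,IFF}. Over $[0,1]^n$, the general methods of \cite{Bach} and
\cite{ALS} discretize each coordinate. Their running time for an additive
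error $\varepsilon$ is polynomial in $1/\varepsilon$, so they do not give
exact solutions in polynomial time.

This paper concerns {\em quadratic submodular minimization over the box
(QSMB)\/}:
\begin{equation}\label{equ:qpb}
v^* := \min \left\{ f(x) := x^T Q x + c^T x \ : \ x \in [0,1]^n \right\},
\end{equation}
where $Q$ is symmetric and $Q_{ij} \le 0$ for all $i \ne j$. Following
\cite{BNW}, we call such a matrix $Q$, and the pair $(Q,c)$, {\em
submodular\/}. The diagonal of $Q$ and the vector $c$ are arbitrary.

Several special cases of (\ref{equ:qpb}) are known to be tractable. It is a
convex program when $Q \succeq 0$. It reduces to a linear program when the
diagonal of $Q$ is nonpositive \citep{Padberg}, and to a semidefinite program
(SDP) when $c \le 0$ \citep{KK}. When the graph of the nonzero off-diagonal
entries of $Q$ is a forest, \cite{DK} solve it in strongly polynomial time,
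even without submodularity. They also show that, without submodularity,
treewidth two is already strongly NP-hard.

For general submodular data, the closest work is that of \cite{BNW}. They
prove that a natural SDP relaxation is tight for $n \le 3$, show that it has
a gap for $n = 4$, and leave the complexity of (\ref{equ:qpb}) open.
\cite{ZW} show that no finite family of linear cuts closes the gap when
$n \ge 4$. Two questions remain. Is QSMB solvable in polynomial time when $n$
is part of the input? Is some other SDP, possibly with many auxiliary
variables, tight beyond $n = 3$? We answer both, as summarized in Table
\ref{tab:complexity}.

\begin{table}[!hbtp]
\centering
\small
\begin{tabular}{l||l|l}
Case & Result & Source \\ \hline\hline
$Q_{ii} \le 0$ for all $i$ & tight LP & \cite{Padberg} \\
$c \le 0$ & tight SDP & \cite{KK} \\
forests & strongly polynomial & \cite{DK} \\
$n \le 3$ & tight SDP & \cite{BNW} \\
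$n \ge 4$ & finitely many cuts do not suffice & \cite{ZW} \\ \hline
all instances & strongly polynomial & Theorem \ref{the:poly} \\
$n \ge 4$ & no tight SDP of any size & Theorem \ref{the:nosdp}
\end{tabular}
\caption{Minimizing a submodular quadratic over $[0,1]^n$}
\label{tab:complexity}
\end{table}

\subsection{Motivating examples}

Both of the following models are taken from \cite{BNW}, whose SDP solves
them exactly for $n \le 3$.

\begin{example}[Multi-product pricing]\label{exa:pricing}
A seller with unit costs $m$ faces the demand $a - Bp$ at prices $p$, and
maximizes the profit $(p-m)^T(a - Bp)$ over a box of prices. For substitute
products, $B_{ij} \le 0$ whenever $i \ne j$. Negating the profit and
rescaling the box then gives an instance of QSMB, which need not be convex.
\end{example}

\begin{example}[Moment problems]\label{exa:moment}
Let $\Pc(\mu,\Sigma)$ be the set of distributions of a random vector
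$\tilde\xi \in [0,1]^n$ such that
\[
\mathbb{E}[\tilde\xi_i] = \mu_i, \qquad
\mathbb{E}[\tilde\xi_i^2] = \Sigma_{ii}, \qquad
\mathbb{E}[\tilde\xi_i \tilde\xi_j] \ge \Sigma_{ij} \quad (i \ne j).
\]
Worst-case expectations over this set arise in distributionally robust
optimization and in sharp covariance bounds. For the costs considered in
Section \ref{sec:apps}, checking the dual constraints amounts to solving
QSMB.
\end{example}

\subsection{Contributions and structure of the paper}

\begin{itemize}
\item[(a)] In Section \ref{sec:poly}, we solve every instance of QSMB in
strongly polynomial time. The algorithm keeps one candidate point on each of
$O(n^2)$ faces of the box. It builds a grid from descent paths determined by
these points, and it improves the points by minimum cuts over the grid. After
$O(n^2)$ rounds it has found an exact minimizer.

\item[(b)] In Section \ref{sec:nosdp}, we prove that no semidefinite
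relaxation is tight for all submodular instances when $n \ge 4$, even if $Q$
is required to be tridiagonal. Thus the range $n \le 3$ of \cite{BNW} cannot
be enlarged by changing the relaxation.

\item[(c)] In Section \ref{sec:apps}, we extend the algorithm to separable
piecewise quadratic terms and apply it to the two examples above.
\end{itemize}

\noindent The propositions behind (a) and (b) are proved in Section
\ref{sec:proofs}, and Section \ref{sec:conclusion} lists open questions.

\subsection{Notations}

We write $[n] := \{1,\ldots,n\}$, $e$ for the all-ones vector, and
$d^+ := d \vee 0$. For a nonempty finite set $W \subset \R^n$, the vectors
$\bigvee W$ and $\bigwedge W$ are its componentwise maximum and minimum.
Subvectors and submatrices are written $x_F$ and $Q_{FF}$. The space of
symmetric matrices is $\mathbb{S}^n$, with trace inner product $A \bullet B$.
For problem (\ref{equ:qpb}), we denote the gradient and the optimality gap by
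\[
g(x) := 2Qx + c, \qquad h(x) := f(x) - v^*.
\]
The function $h$ is used only in the analysis. The {\em size\/} of rational
data is its binary encoding length. An algorithm is {\em strongly
polynomial\/} if its number of arithmetic operations and comparisons is
polynomial in the number of input entries, and every number it produces has
size polynomial in the size of the input.

\section{A Strongly Polynomial Algorithm for All $n$}\label{sec:poly}

Throughout this section, $(Q,c)$ is submodular and rational.

\subsection{Existing results}

Our one combinatorial tool is the classical reduction of the discretized
problem to a minimum cut; see \cite{PR} for binary variables and
\cite{Ishikawa} and \cite{SF} for ordered labels.

\begin{proposition}\label{pro:cut}
Let $G \subset [0,1]$ be finite with $0,1 \in G$, and let $B$ be a face of
$[0,1]^n$. A minimizer of $f$ over $G^n \cap B$ can be found by one minimum
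cut computation in a network with $O(n|G|)$ nodes, and hence in strongly
polynomial time.
\end{proposition}

\noindent To recall the reduction, substitute the coordinates fixed by $B$
and list $G$ as $0 = s_0 < \cdots < s_m = 1$. Write
$x_i = \sum_r (s_r - s_{r-1}) u_{ir}$ with binary variables
$u_{i1} \ge \cdots \ge u_{im}$. Then
$x_i^2 = \sum_r (s_r^2 - s_{r-1}^2) u_{ir}$ is linear in $u$. So $f$ becomes
a linear function plus a nonnegative combination of terms
$u_{ir}(1 - u_{jt})$, which is a cut function up to a constant. The ordering
constraints are arcs of infinite capacity.

We also use the fact that a positive definite submodular matrix has an
entrywise nonnegative inverse \citep[Chapter 6]{BP}.

\subsection{Additional background}

We first record that lattice operations do not increase the gap by much.

\begin{lemma}\label{lem:subadd}
If $\phi$ is submodular and nonnegative on a set closed under $\vee$ and
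$\wedge$, then $\phi(x \vee y)$ and $\phi(x \wedge y)$ are at most
$\phi(x) + \phi(y)$ on that set. In particular, for every nonempty finite
$W \subset [0,1]^n$, both $h(\bigvee W)$ and $h(\bigwedge W)$ are at most
$n \max_{p \in W} h(p)$.
\end{lemma}

\begin{proof}
For the first claim, drop one nonnegative term from the submodular
inequality. For the second, note that $\bigvee W$ is the join of at most $n$
members of $W$, one for each coordinate, and similarly for $\bigwedge W$.
\end{proof}

For $x \in [0,1]^n$, let $F(x) := \{ i : 0 < x_i < 1 \}$. We call $x$ {\em
basic\/} if $Q_{FF} \succ 0$ and $g_F(x) = 0$ for $F = F(x)$. Every vertex of
the box is basic. At a basic point,
\begin{equation}\label{equ:basic}
f(x + d) = f(x) + d^T Q d \ge f(x) \qquad \text{for all $d$ supported on } F(x).
\end{equation}
By Cramer's rule, every basic point has size polynomial in that of $(Q,c)$.

\begin{lemma}\label{lem:purify}
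Given $y \in [0,1]^n$, one can compute in strongly polynomial time a basic
point $x$ that agrees with $y$ outside $F(y)$ and satisfies $f(x) \le f(y)$.
In particular, $f$ has a basic minimizer on every face of the box.
\end{lemma}

\begin{proof}
Suppose $y$ is not basic, and let $F := F(y)$. If $Q_{FF}$ is not positive
definite, symmetric Gaussian elimination yields $d \ne 0$ supported on $F$
with $d^TQd \le 0$. Choose its sign so that $g(y)^T d \le 0$, and move along
$d$ until a coordinate in $F$ reaches $0$ or $1$. If $Q_{FF} \succ 0$, let
$\hat y$ minimize $f$ over all vectors in $\R^n$ that agree with $y$ outside
$F$. Move toward $\hat y$ until it is reached or a coordinate in $F$ reaches
$0$ or $1$. In both cases $f$ does not increase, and either $F$ shrinks or
the new point is basic. So at most $n$ moves are needed.

Each move sends $y$ to $\hat y$, or projects $y$ onto a hyperplane $y_i = 0$
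or $y_i = 1$, either along $d$ or from the center $\hat y$. The vectors $d$
and $\hat y$ have size polynomial in that of $(Q,c)$. In homogeneous
coordinates, every iterate is therefore obtained from the initial point by
applying at most $n$ matrices of polynomial size.
\end{proof}

Next we single out the faces on which at most one coordinate is fixed to $1$
and at most one is fixed to $0$. We use the index $0$ to mean that no
coordinate is fixed. Let
\[
\Ic := \{ (i,j) \in \{0,\ldots,n\}^2 : i \ne j \text{ or } i = j = 0 \},
\qquad N := |\Ic| = n^2 + n + 1,
\]
and for $\alpha = (i,j) \in \Ic$ define
\[
B_\alpha := \{ x \in [0,1]^n : x_i = 1 \text{ if } i \ne 0, \ \
x_j = 0 \text{ if } j \ne 0 \},
\qquad
\theta_\alpha := \min_{x \in B_\alpha} h(x).
\]
Thus $B_{00} = [0,1]^n$ and $\theta_{00} = 0$. Setting
\[
U(x) := \{0\} \cup \{ i : x_i = 1 \}, \qquad
Z(x) := \{0\} \cup \{ j : x_j = 0 \},
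\]
we have $x \in B_\alpha$ exactly when $\alpha \in U(x) \times Z(x)$. There
may be exponentially many basic points, but the next lemma shows that the gap
of each is within a factor $N$ of one of the $N$ numbers $\theta_\alpha$. The
join of meets in its proof is the usual device for recovering a sublattice
from its two-dimensional projections; see \cite{Topkis}.

\begin{lemma}\label{lem:levels}
If $x$ is basic, then $h(x) \le N \max \{ \theta_\alpha : x \in B_\alpha \}$.
\end{lemma}

\begin{proof}
Let $x^{ij}$ minimize $f$ over $B_{ij}$, and define
\[
z := \bigvee_{i \in U(x)} \ \bigwedge_{j \in Z(x)} x^{ij}.
\]
If $x_i = 1$, the $i$-th meet has $i$-th coordinate $1$, so $z_i = 1$. If
$x_j = 0$, every meet has $j$-th coordinate $0$, so $z_j = 0$. Hence $z - x$
is supported on $F(x)$, and $h(x) \le h(z)$ by (\ref{equ:basic}). By Lemma
\ref{lem:subadd}, $h(z)$ is at most the sum of $\theta_\alpha$ over
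$\alpha \in U(x) \times Z(x)$, and this sum has at most $N$ terms.
\end{proof}

\subsection{Our result}

The main step is the following proposition, proved in Section
\ref{sec:proofgrid}. From a few nearly optimal points, it builds a grid whose
discretization error is a small fraction of their gap. The number of grid
values does not depend on that gap or on the conditioning of $Q$.

\begin{proposition}\label{pro:grid}
Given a nonempty finite set $W \subset [0,1]^n$ and a positive integer $M$,
one can compute a set $G(W) \subset [0,1]$ of $O(n^4 M)$ numbers, including
$0$ and $1$, with the following property. Let $x$ be a basic point such that
every face $B_\alpha$ containing $x$ also contains a point of $W$. Then some
$\hat x \in G(W)^n$ agrees with $x$ outside $F(x)$ and satisfies
\[
f(\hat x) \le f(x) + \frac{n^3}{M} \, \max_{p \in W} h(p).
\]
The number of operations is polynomial in $n$, $|W|$, and $M$, and all
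numbers produced have size polynomial in that of $(Q,c,W,M)$.
\end{proposition}

The algorithm is as follows. Fix $M := 2n^3N$, and for each $\alpha \in \Ic$
let $p^\alpha$ be any vertex of $B_\alpha$. Then perform $N - 1$ rounds, each
consisting of two steps.
\begin{enumerate}
\item For each $\beta \in \Ic$, let
$W_\beta := \{ p^\alpha : f(p^\alpha) \le f(p^\beta) \}$. Compute
$G := \bigcup_{\beta \in \Ic} G(W_\beta)$.
\item For each $\alpha \in \Ic$, minimize $f$ over $G^n \cap B_\alpha$ by
Proposition \ref{pro:cut}, apply Lemma \ref{lem:purify} to the minimizer, and
let the result be the new $p^\alpha$.
\end{enumerate}
Return the best point found. Note that $p^\alpha$ is always a basic point in
$B_\alpha$.

\begin{theorem}\label{the:poly}
For every $n$ and all rational submodular data $(Q,c)$, the algorithm returns
an optimal solution of (\ref{equ:qpb}) in strongly polynomial time.
\end{theorem}

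\begin{proof}
Let $0 = \eta_0 < \eta_1 < \cdots < \eta_m$ be the distinct values among the
$\theta_\alpha$, so that $m \le N - 1$. Consider the statement
\[
\mathrm{H}(r): \qquad h(p^\alpha) \le N \eta_r \quad
\text{for every $\alpha \in \Ic$ with } \theta_\alpha \le \eta_r.
\]
By Lemma \ref{lem:levels}, $\mathrm{H}(m)$ holds initially, and
$\mathrm{H}(0)$ implies that $p^{00}$ is optimal. For correctness, it thus
suffices to show that, if $\mathrm{H}(r)$ holds before a round and $r \ge 1$,
then $\mathrm{H}(r-1)$ holds after it.

Let $W$ be the set of those current points $p^\beta$ with
$h(p^\beta) \le N\eta_r$. It contains $p^{00}$, and it is one of the sets
formed in step 1. Fix $\alpha$ with $\theta_\alpha \le \eta_{r-1}$, and let
$x$ be a basic minimizer of $f$ over $B_\alpha$. If $x \in B_\beta$, then
$\theta_\beta \le h(x) \le \eta_{r-1}$, so $p^\beta \in W \cap B_\beta$ by
$\mathrm{H}(r)$. Hence Proposition \ref{pro:grid} applies to $W$ and $x$, and
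the point $\hat x$ that it provides lies in $G^n \cap B_\alpha$. The new
point $p$ computed for $\alpha$ in step 2 therefore satisfies
\begin{equation}\label{equ:progress}
h(p) \le h(\hat x) \le \eta_{r-1} + \frac{n^3}{M} N \eta_r
= \eta_{r-1} + \frac{\eta_r}{2}.
\end{equation}
If $h(p) \ge \eta_r$, then (\ref{equ:progress}) gives
$h(p) \le \eta_{r-1} + h(p)/2$, so $h(p) \le 2\eta_{r-1} \le N\eta_{r-1}$. If
$h(p) < \eta_r$, then every face $B_\beta$ containing $p$ has
$\theta_\beta < \eta_r$, that is, $\theta_\beta \le \eta_{r-1}$. Since $p$ is
basic, Lemma \ref{lem:levels} again gives $h(p) \le N\eta_{r-1}$. This proves
$\mathrm{H}(r-1)$.

As for the running time, $N = O(n^2)$ and $M = O(n^5)$, so $|G| = O(n^{11})$
in every round. The algorithm makes $O(n^4)$ calls to each of Proposition
\ref{pro:cut}, Proposition \ref{pro:grid}, and Lemma \ref{lem:purify}. Only
basic points are passed from one round to the next, so the sizes of the
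numbers are bounded by one polynomial in the size of $(Q,c)$ throughout.
\end{proof}

\begin{remark}
Grid refinement alone would reduce the error geometrically, and the number of
rounds would then depend on the size of the data. Moving to a basic point
removes this dependence: once a gap falls below $\eta_r$, it falls to at most
$N\eta_{r-1}$, however small that may be. Measuring progress by pairs of
indices is in the spirit of the strongly polynomial algorithm of \cite{IFF}
for set functions.
\end{remark}

\section{No Tight Semidefinite Relaxation for $n \ge 4$}\label{sec:nosdp}

A set is {\em semidefinite representable\/} if it has the form
\begin{equation}\label{equ:shadow}
\{ \pi(w) : w \in \R^m, \ L(w) \succeq 0 \},
\end{equation}
where $\pi$ is an affine map and $L$ is an affine map into symmetric matrices
of any order. A {\em semidefinite relaxation\/} in dimension $n$ is a
semidefinite representable set $\Sc \subseteq \R^n \times \mathbb{S}^n$ that
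contains $(x,xx^T)$ for every $x \in [0,1]^n$. It is {\em tight\/} for
$(Q,c)$ if $\inf \{ Q \bullet X + c^Tx : (x,X) \in \Sc \} = v^*$. This
definition covers any finite number of cuts, auxiliary variables, and
second-order cone constraints, as well as each level of the moment hierarchy.
We let $\Kc_n$ be the cone of submodular polynomials of degree at most two
that are nonnegative on $[0,1]^n$.

\subsection{Existing results}

\begin{proposition}[Theorem 1 and Proposition 7 in \cite{BNW}]\label{pro:BNW}
For $n \le 3$, the relaxation
$\{ (x,X) : X \le xe^T, \ X \succeq xx^T \}$ is tight for all submodular
$(Q,c)$, and $\Kc_n$ is semidefinite representable.
\end{proposition}

\noindent For $n \ge 4$, \cite{ZW} give explicit lower bounds on the gap of
relaxations consisting of $X \succeq xx^T$ and finitely many linear
inequalities in $(x,X)$. Our result covers all semidefinite relaxations, but
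it does not quantify the gap.

We rely on the link between semidefinite representations and sums of squares
found by \cite{Scheiderer}, in the form developed by \cite{BKT}. The latter
authors use Hahn series and the Horn form to show that the copositive cone of
order five is not semidefinite representable. Their criterion concerns the
cone of all nonnegative polynomials with a given support. We need a version
for a smaller cone, and a form whose signs are compatible with submodularity.

\subsection{Additional background}

We use SDP duality in the following standard form.

\begin{lemma}\label{lem:dual}
Every nonempty semidefinite representable set has a representation
(\ref{equ:shadow}) for which the following holds. An affine function of $w$
is nonnegative on $\{ w : L(w) \succeq 0 \}$ if and only if it is identically
equal to $\Lambda \bullet L(w) + \lambda$ for some $\Lambda \succeq 0$ and
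$\lambda \ge 0$.
\end{lemma}

\begin{proof}
After parametrizing its affine hull, we may assume that
$\{ w : L(w) \succeq 0 \}$ has an interior point $w^\circ$. If
$L(w^\circ)v = 0$, the affine function $v^TL(w)v$ is nonnegative near
$w^\circ$ and zero at $w^\circ$, so it vanishes identically. Then
$L(w)v = 0$ near $w^\circ$, and hence for all $w$. Removing this common
kernel makes $L(w^\circ)$ positive definite, and the claim follows from
strong duality under Slater's condition.
\end{proof}

Our instances come from the quadratic form
\[
q(y) := \sum_{i=1}^5 y_i^2 - 2\sum_{i=1}^4 y_i y_{i+1} + 2\sum_{i=1}^3 y_i y_{i+2}.
\]
Its matrix appears in \citet[Lemma 7.1]{Shaked} as a copositive matrix that
is not the sum of a positive semidefinite and a nonnegative matrix. To see
that $q(y) \ge 0$ for $y \ge 0$, put $s := y_1 - y_2$ and $t := y_5 - y_4$.
Then
\[
q(y) = s^2 + t^2 + y_3^2 + 2y_3(s+t) + 2y_2y_4
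= (s + t + y_3)^2 + 2(y_2y_4 - st).
\]
The first expression is nonnegative if $s,t \ge 0$. Otherwise
$st \le y_2y_4$, because $s \ge -y_2$ and $t \ge -y_4$, and so the second is
nonnegative.

For $n \ge 4$ and $a \in \R^4$ with $a > 0$, define
\[
f_a(x) := q\big( a_1(1 - x_1), \ a_2(1 - x_2), \ 1, \ a_3x_3, \ a_4x_4 \big).
\]
This quadratic is nonnegative on $[0,1]^n$. Its only mixed terms are
$-2a_ia_{i+1}x_ix_{i+1}$ for $i = 1,2,3$. Hence $f_a \in \Kc_n$, and its
Hessian is tridiagonal.

\subsection{Our result}

By a {\em generalized polynomial\/} we mean a finite real linear combination
of monomials with rational exponents of either sign, viewed as a function on
the open positive orthant. Theorem \ref{the:nosdp} combines two propositions,
which are proved in Sections \ref{sec:prooflift} and \ref{sec:proofsos}.

\begin{proposition}\label{pro:lift}
Let $n \ge 4$, and let $\Cc$ be a semidefinite representable set of
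polynomials of degree at most two, all nonnegative on $[0,1]^n$. If
$f_a \in \Cc$ for all $a > 0$, then $q(z_1,z_2,1,z_3,z_4)$ is a sum of squares
of generalized polynomials in $z$.
\end{proposition}

\begin{proposition}\label{pro:nosos}
The polynomial $q(z_1,z_2,1,z_3,z_4)$ is not a sum of squares of generalized
polynomials.
\end{proposition}

\begin{theorem}\label{the:nosdp}
For $n \ge 4$, every semidefinite relaxation fails to be tight for some
submodular $(Q,c)$ with $Q$ tridiagonal. Moreover, $\Kc_n$ is semidefinite
representable if and only if $n \le 3$.
\end{theorem}

\begin{proof}
Let $\Sc$ be a semidefinite relaxation with $n \ge 4$. Let $\Cc$ be the set
of polynomials $x^TQx + c^Tx + c_0$ such that
$Q \bullet X + c^Tx + c_0 \ge 0$ on $\Sc$. Its members are nonnegative on
$[0,1]^n$. By Lemma \ref{lem:dual} applied to $\Sc$, membership in $\Cc$ is
expressed by linear equations in $(Q,c,c_0,\Lambda,\lambda)$ with
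$\Lambda \succeq 0$ and $\lambda \ge 0$. So $\Cc$ is semidefinite
representable, and Propositions \ref{pro:lift} and \ref{pro:nosos} show that
$f_a \notin \Cc$ for some $a > 0$. Writing $f_a(x) = x^TQx + c^Tx + c_0$, we
obtain
\[
\inf \{ Q \bullet X + c^Tx : (x,X) \in \Sc \} < -c_0 \le v^*.
\]
The second statement follows from the same two propositions with
$\Cc = \Kc_n$ when $n \ge 4$, and from Proposition \ref{pro:BNW} when
$n \le 3$.
\end{proof}

\section{Pricing and Moment Problems}\label{sec:apps}

\subsection{Pricing with fixed charges and restricted prices}

Theorem \ref{the:poly} solves Example \ref{exa:pricing} for any number of
products. It also allows a fixed charge for changing a price, or a price
restricted to a finite list or a union of intervals. These are all instances
of
\begin{equation}\label{equ:pw}
\min \Big\{ x^TQx + \sum_{i=1}^n \phi_i(x_i) \ : \ x_i \in D_i \ \ \forall \ i \Big\}.
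\end{equation}
Here each $D_i$ is a union of explicitly listed bounded intervals
$[l_1,u_1],\ldots,[l_m,u_m]$ with $l_r \le u_r \le l_{r+1}$. On each
interval, $\phi_i$ is given by an arbitrary quadratic, and it takes the
smallest of the given values where intervals touch. Polynomial algorithms
were known for finite price lists \citep{IF} and for convex problems with
indicator variables \citep{AG,HGP}.

\begin{corollary}\label{cor:pw}
If $Q$ is submodular, then (\ref{equ:pw}) is solvable in strongly polynomial
time.
\end{corollary}

\begin{proof}
Absorb the diagonal of $Q$ into the $\phi_i$. Fix $i$, and let $\psi_r$ be
the quadratic given on $[l_r,u_r]$. Introduce variables
$w_1,\ldots,w_{2m-1} \in [0,1]$, and replace $x_i$ and $\phi_i(x_i)$ by
\begin{align*}
& l_1 + \sum_{r \le m} (u_r - l_r) w_{2r-1} + \sum_{r < m} (l_{r+1} - u_r) w_{2r}, \\
& \psi_1(l_1) + \sum_{r \le m} \big[ \psi_r(l_r + (u_r - l_r) w_{2r-1}) - \psi_r(l_r) \big]
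+ \sum_{r < m} \big[ \psi_{r+1}(l_{r+1}) - \psi_r(u_r) \big] w_{2r},
\end{align*}
respectively. Doing this for every $i$ gives a submodular quadratic $\Phi$.
Problem (\ref{equ:pw}) is equivalent to minimizing $\Phi$ over the {\em
staircase\/} points, at which each block of variables has the form
$(1,\ldots,1,s,0,\ldots,0)$ with $s \in [0,1]$ in an odd position.

Let $\ell$ be twice the sum of the absolute values of the coefficients of
$\Phi$. This is a Lipschitz constant for $\Phi$ on the box in the maximum
norm. Add to $\Phi$ the products $w_{r+1}(1 - w_r)$ from all blocks, each
with weight $2\ell + 1$. These products are submodular and nonnegative, and
they vanish at staircase points. Minimize the sum by Theorem \ref{the:poly}.
As the sum is affine in each even-indexed variable, we can make these
variables binary one at a time while retaining optimality.

Let $\delta$ be the largest product at the resulting minimizer. Then
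$w_{2r} = 1$ forces $w_{2r-1} \ge 1 - \delta$, and $w_{2r} = 0$ forces
$w_{2r+1} \le \delta$. If $\delta < 1/2$, the even-indexed variables are
therefore nonincreasing in each block, and there is a staircase point within
distance $\delta$. If $\delta \ge 1/2$, every staircase point is within
distance $2\delta$. Moving to such a point changes the objective by at most
$2\ell\delta - (2\ell + 1)\delta = -\delta$. Hence $\delta = 0$, and the
minimizer is a staircase point.
\end{proof}

\subsection{Distributionally robust optimization and covariance bounds}

Theorem \ref{the:poly} provides a separation algorithm for $\Kc_n$, which can
take the place of a semidefinite representation. With $\Pc(\mu,\Sigma)$ as in
Example \ref{exa:moment}, consider
\begin{equation}\label{equ:dro}
\inf_{u \in \Uc} \ \sup_{\mathbb{P} \in \Pc(\mu,\Sigma)}
\mathbb{E}_{\mathbb{P}} [ C(u,\tilde\xi) ],
\qquad
C(u,\xi) := \max_{k \in [K]} \big( \xi^T A_k(u) \xi + b_k(u)^T \xi + c_k(u) \big),
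\end{equation}
where $\Uc$ is a nonempty polytope, the maps $A_k$, $b_k$, and $c_k$ are
affine, and all data are rational.

\begin{corollary}\label{cor:dro}
Let $\rho, \varepsilon > 0$ be rational, and suppose:
\begin{enumerate}
\item[(a)] every matrix $-A_k(u)$ with $u \in \Uc$ is submodular;
\item[(b)] $\Pc(\mu',\Sigma')$ is nonempty whenever
$(\mu',\Sigma') \in \R^n \times \mathbb{S}^n$ is entrywise within $\rho$ of
$(\mu,\Sigma)$.
\end{enumerate}
Then the optimal value of (\ref{equ:dro}) can be computed to within
$\varepsilon$ in time polynomial in the sizes of the data, $\rho$, and
$\varepsilon$.
\end{corollary}

\begin{proof}
Write $\nu := (\mu,(\Sigma_{ij})_{i \le j})$ and
$\nu(\xi) := (\xi,(\xi_i\xi_j)_{i \le j})$. Compute a bound $\Gamma \ge 1$ of
polynomial size for $|C|$ on $\Uc \times [0,1]^n$. For fixed $u$, let $V$ be
the inner supremum as a function of the moment data. This function is
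concave, nonincreasing in the off-diagonal entries, and bounded by $\Gamma$
in absolute value on its domain. By (b), it has a supergradient $\lambda$ at
$\nu$ with $\|\lambda\|_\infty \le 2\Gamma/\rho$ and $\lambda_{ij} \le 0$ for
$i < j$. The point mass at $\xi$ shows that $C(u,\xi) \le V(\nu(\xi))$, so
$t = V(\nu)$ satisfies
\begin{equation}\label{equ:drodual}
t + \lambda^T(\nu(\xi) - \nu) \ge C(u,\xi) \qquad \forall \ \xi \in [0,1]^n.
\end{equation}
Conversely, if $(\lambda,t)$ satisfies (\ref{equ:drodual}) and
$\lambda_{ij} \le 0$ for $i < j$, then taking expectations gives
$t \ge V(\nu)$.

Thus (\ref{equ:dro}) equals the minimum of $t$ over the compact convex set of
triples $(u,\lambda,t)$ that satisfy $u \in \Uc$, $|t| \le \Gamma + 2$, the
above bounds and sign conditions on $\lambda$, and (\ref{equ:drodual}). Once
the other constraints have been checked, (a) shows that separating
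(\ref{equ:drodual}) amounts to $K$ instances of QSMB. The set contains all
triples with $u \in \Uc$, $t \in [\Gamma + 1,\Gamma + 2]$, and $\lambda$ of
the required signs with $\|\lambda\|_1 \le \min\{2\Gamma/\rho, \,
1/(1 + \|\nu\|_\infty)\}$. After parametrizing the affine hull of $\Uc$, it
therefore contains a ball whose radius has polynomial size. The ellipsoid
method \citep[Chapter 4]{GLS} now gives the result.
\end{proof}

The covariance bound of \cite{BNW} is the largest value of
$\mathbb{E}[\tilde\xi^TA\tilde\xi]$, for $-A$ submodular, given the means
$\mu_i$ and variances $\sigma_i^2$. It is the case of (\ref{equ:dro}) with
$K = 1$, $\Uc$ a single point, $\Sigma_{ii} = \mu_i^2 + \sigma_i^2$, and
$\Sigma_{ij} = -1$ for $i \ne j$. If $0 < \sigma_i^2 < \mu_i(1 - \mu_i)$ for
all $i$, then (b) holds with
\[
\rho = \tfrac14 \min_i \min \{ \sigma_i^2, \ \mu_i(1 - \mu_i) - \sigma_i^2 \},
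\]
because the feasibility conditions $(\mu_i')^2 \le \Sigma_{ii}' \le \mu_i'$
remain valid. The sharp bound is then computable for all $n$, in time
polynomial in the size of the data and in $\log(1/\varepsilon)$.

\section{Additional Proofs}\label{sec:proofs}

It remains to prove Propositions \ref{pro:grid}, \ref{pro:lift}, and
\ref{pro:nosos}.

\subsection{Proof of Proposition \ref{pro:grid}}\label{sec:proofgrid}

The proof rests on a comparison inequality and a descent procedure. For
$k \in \{0,\ldots,n\}$, call $y \in [0,1]^n$ {\em $k$-stable\/} if
$g_l(y) \ge 0$ for every $l \in [n] \setminus \{k\}$ with $y_l < 1$.

\begin{lemma}\label{lem:compare}
Let $x$ be basic, let $y$ be $k$-stable with $U(x) \subseteq U(y)$, and let
$d := (x - y)^+$. Then $d$ is supported on $F(x)$ and
\[
2 \, d^TQd \le -d_k \, g_k(y),
\]
where the right-hand side is read as $0$ if $k = 0$. In particular,
$x \le y$ if $k = 0$ or $x_k \le y_k$.
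\end{lemma}

\begin{proof}
If $d_l > 0$, then $x_l > 0$ and $y_l < 1$. Since $U(x) \subseteq U(y)$, also
$x_l < 1$. So $d$ is supported on $F(x)$, and $d^Tg(x) = 0$. The nonnegative
vectors $d$ and $d' := (y - x)^+$ have disjoint supports, so $d^TQd' \le 0$.
Therefore
\[
2 \, d^TQd \le 2 \, d^TQ(d - d') = d^T(g(x) - g(y)) = -d^Tg(y) \le -d_k \, g_k(y),
\]
where the last step uses $k$-stability. If the right-hand side is zero, then
$d = 0$, because $Q_{FF} \succ 0$ for $F = F(x)$.
\end{proof}

The next lemma follows an increasing descent path, on which coordinate $k$ is
raised only while the current point is $k$-stable. The pivoting adapts the
classical methods for complementarity problems with Z-matrices
\citep{Chandra,Pang}.

\begin{lemma}\label{lem:sweep}
Given $a \in [0,1]^n$, $k \in \{0,\ldots,n\}$, and a positive integer $M$,
one can compute a point $\up(a,k) \in [0,1]^n$ and, if $k \ne 0$, a set
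$P(a,k) \subset [0,1]^n$ of at most $2n(M+1)$ points. For every basic $x$
with $U(x) \subseteq U(a)$, they have the following properties.
\begin{itemize}
\item[(i)] If $k = 0$ or $x_k \le a_k$, then $x \le \up(a,k)$.
\item[(ii)] If $k \ne 0$ and $a_k \le x_k$, then there is $y \in P(a,k)$ with
$y_k \le x_k$ such that $d := (x - y)^+$ is supported on $F(x)$ and
$d^TQd \le h(a)/M$.
\end{itemize}
Moreover, $f(\up(a,k)) \le f(a)$, and $\up(a,k)_k = a_k$ if $k \ne 0$. The
number of operations is polynomial in $n$ and $M$, and all numbers produced
have size polynomial in that of $(Q,c,a,M)$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (the path).} We maintain a point $y \in [0,1]^n$ and a set
$T \subseteq [n] \setminus \{k\}$ such that
\[
Q_{TT} \succ 0, \qquad g_T(y) = 0, \qquad y_l < 1 \quad \forall \ l \in T.
\]
Initially $y = a$ and $T = \emptyset$. Let
$R := \{ l \in [n] \setminus (T \cup \{k\}) : y_l < 1 \}$. For
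$l \in [n] \setminus T$, define the direction $v^l$ by $v^l_l := 1$,
$v^l_T := -Q_{TT}^{-1} Q_{Tl}$, and zeros elsewhere. Since
$Q_{TT}^{-1} \ge 0$ and $Q_{Tl} \le 0$, we have $v^l \ge 0$. Moving along
$v^l$ keeps $g_T$ equal to zero, so
\begin{equation}\label{equ:slope}
\frac{d}{ds} f(y + sv^l) = g_l(y + sv^l) = g_l(y) + 2s\kappa_l,
\qquad \kappa_l := Q_{ll} - Q_{lT}Q_{TT}^{-1}Q_{Tl}.
\end{equation}
We repeatedly make the first of the following two moves that applies, and we
stop when neither does.
\begin{itemize}
\item[(A)] If some $l \in R$ has $g_l(y) \le 0$, replace $y$ by $y + sv^l$
for the largest $s \ge 0$ such that $y + sv^l \le e$ and
$g_l(y + sv^l) \le 0$. If a new coordinate reaches $1$, remove from $T$ all
coordinates equal to $1$. Otherwise the gradient constraint has stopped the
move, so $\kappa_l > 0$ and $g_l = 0$ at the new point. In this case, add $l$
to $T$.
\item[(B)] If $k \ne 0$, $y_k < 1$, and $g_k(y) < 0$, replace $y$ by
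$y + sv^k$ for the largest $s$ such that
\[
y + sv^k \le e, \qquad g_k(y + sv^k) \le 0, \qquad
g_l(y + sv^k) \ge 0 \quad \forall \ l \in R.
\]
Then remove from $T$ all coordinates equal to $1$. Here $s > 0$, because (A)
does not apply.
\end{itemize}
Both moves preserve the conditions on $T$, since $\kappa_l$ is the Schur
complement that arises when $l$ is added. No coordinate of $y$ ever
decreases, and $f$ never increases by (\ref{equ:slope}). The coordinate $y_k$
changes only in moves (B), and every point on the segment traversed by such a
move is $k$-stable.

\textbf{Step 2 (complexity).} The integer
$\Psi := |T| + 2\,|\{ l \ne k : y_l = 1 \}|$ never decreases, and each move
(A) increases it. It is at most $2n$, and at most $2n - 2$ if $k \ne 0$. If a
move (B) does not increase $\Psi$, then it ends with $y_k = 1$, or
$g_k(y) = 0$, or $g_l(y) = 0$ for some $l \in R$. The next move, if there is
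one, is then of type (A). Hence there are at most $2n$ moves (A) and at most
$2n - 1$ moves (B).

In each move, $s$ is found by making one linear constraint tight. So the new
point is an affine function of the old one, with coefficients of size
polynomial in that of $(Q,c)$. Fewer than $4n$ such maps are composed, and
thus all iterates have polynomial size.

\textbf{Step 3 (the output).} Let $\up(a,k)$ be the first iterate at which
(A) does not apply. It is $k$-stable and at least $a$, its value is at most
$f(a)$, and no move (B) precedes it. This gives the claims about $\up(a,k)$,
with (i) following from Lemma \ref{lem:compare}. For $k \ne 0$, let $P(a,k)$
consist of $\up(a,k)$ and of $M + 1$ equally spaced points, including both
endpoints, on the segment of each move (B).

\textbf{Step 4 (proof of (ii)).} Every point $y$ on the path satisfies
$y \ge a$, and hence $U(x) \subseteq U(y)$. If $a_k = x_k$, take
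$y = \up(a,k)$, for which $d = 0$ by (i). Now suppose $a_k < x_k$. The final
iterate is $0$-stable, so it is at least $x$ by Lemma \ref{lem:compare}. Thus
some move (B), from $y^\circ$ to $y^\circ + sv^k$, satisfies
$y^\circ_k \le x_k \le y^\circ_k + s$. Its segment contains a point
$y \in P(a,k)$ with $0 \le x_k - y_k \le s/M$.

On this segment, $-g_k$ is affine and nonnegative, so its average is at least
half its maximum. By (\ref{equ:slope}),
\[
\frac{s}{2} \, |g_k(y)| \le f(y^\circ) - f(y^\circ + sv^k) \le f(a) - v^* = h(a).
\]
Since $y$ is $k$-stable, Lemma \ref{lem:compare} shows that $d$ is supported
on $F(x)$ and that
\[
d^TQd \le \frac12 \cdot \frac{s}{M} \, |g_k(y)| \le \frac{h(a)}{M}. \qedhere
\]
\end{proof}

The reflection $x \mapsto e - x$ preserves $Q$, maps basic points to basic
points, and exchanges $U$ and $Z$. Applying Lemma \ref{lem:sweep} to the
reflected instance gives a point $\down(a,k) \in [0,1]^n$ with
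$f(\down(a,k)) \le f(a)$, and with $\down(a,k)_k = a_k$ if $k \ne 0$. For
every basic $x$ with $Z(x) \subseteq Z(a)$, it satisfies
\begin{equation}\label{equ:down}
\down(a,k) \le x \qquad \text{if } k = 0 \text{ or } a_k \le x_k.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:grid}]
Let $J := \{ i \in \{0,\ldots,n\} : W \cap B_{i0} \ne \emptyset \}$. For
$i \in J$ and $k \in [n]$, compute
\[
w^i := \bigwedge (W \cap B_{i0}), \qquad
b^i := \down(w^i,i), \qquad
a^{ik} := \bigvee \{ b^l : l \in J, \ b^l_k \le b^i_k \}.
\]
Let $G(W)$ consist of $0$, $1$, and all coordinates of all points in the sets
$P(a^{ik},k)$. The bounds on $|G(W)|$ and on the computation follow from
Lemma \ref{lem:sweep}. Note that $b^i_i = 1$ for $i \ne 0$. With
$\omega := \max_{p \in W} h(p)$, Lemma \ref{lem:subadd} gives
\[
h(b^i) \le h(w^i) \le n\omega, \qquad h(a^{ik}) \le n^2\omega.
\]

Let $x$ be as in the proposition, and put $F := F(x)$. If $F = \emptyset$,
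take $\hat x = x$. Otherwise, we first claim that
\begin{equation}\label{equ:below}
i \in J \quad \text{and} \quad b^i \le x \qquad \forall \ i \in U(x).
\end{equation}
Indeed, for each $j \in Z(x)$, the face $B_{ij} \subseteq B_{i0}$ contains
$x$, and hence a point of $W$. Taking $j = 0$ shows that $i \in J$, and
taking $j \ne 0$ shows that $w^i_j = 0$. So $Z(x) \subseteq Z(w^i)$. Since
$i = 0$ or $x_i = 1$, the claim follows from (\ref{equ:down}).

Now fix $k \in F$, and let $a := \bigvee \{ b^l : l \in J, \ b^l_k \le x_k \}$.
By (\ref{equ:below}), this join includes $b^l$ for every $l \in U(x)$. Hence
it is well defined, $U(x) \subseteq U(a)$, and $a_k \le x_k$. Also,
$a = a^{ik}$ for an index $i \in J$ with $b^i_k = a_k$. By Lemma
\ref{lem:sweep}(ii), there is $y^k \in G(W)^n$ with $y^k_k \le x_k$ such that
$d^k := (x - y^k)^+$ is supported on $F$ and
\[
(d^k)^T Q d^k \le n^2\omega/M.
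\]

Finally, define $d := \bigvee_{k \in F} d^k$ and $\hat x := x - d$. Outside
$F$, the point $\hat x$ agrees with $x$, so these coordinates are $0$ or $1$.
For $l \in F$, the inequality $y^l_l \le x_l$ gives
\[
\hat x_l = \min \Big\{ x_l, \ \min_{k \in F} y^k_l \Big\}
= \min_{k \in F} y^k_l \in G(W).
\]
Thus $\hat x \in G(W)^n$. On the vectors supported on $F$, the quadratic form
of $Q$ is submodular and nonnegative. By (\ref{equ:basic}) and Lemma
\ref{lem:subadd},
\[
f(\hat x) - f(x) = d^TQd \le \sum_{k \in F} (d^k)^TQd^k \le \frac{n^3\omega}{M}.
\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pro:lift}}\label{sec:prooflift}

As in \cite{BKT}, we work over a field of Hahn series and rescale the
variables by independent infinitesimals. Where they apply a completely
positive map, we apply automorphisms of the field and read off the sum of
squares directly.

Order $\mathbb{Q}^4$ lexicographically. Let $\mathbb{H}$ be the field of
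formal series $u = \sum_{\gamma \in \mathbb{Q}^4} u_\gamma \tau^\gamma$ with
real coefficients and well-ordered support, where
$\tau^\gamma = \tau_1^{\gamma_1} \cdots \tau_4^{\gamma_4}$. A nonzero series
is positive if the coefficient at its least exponent is positive. In
particular, $0 < \tau_i < 1$. The field $\mathbb{H}$ is real closed
\citep[p.~218]{Alling}. By the Tarski transfer principle
\citep[Chapter 5]{BCR}, every first-order statement about ordered fields,
with real parameters, that holds over $\R$ also holds over $\mathbb{H}$.

\begin{proof}[Proof of Proposition \ref{pro:lift}]
Represent $\Cc$ as in Lemma \ref{lem:dual}, so that each $\pi(w)$ is a
polynomial in $x$. The following statements hold over $\R$, where $R$ and $V$
are square matrices of the same order as $L$ and $\beta$ is a scalar.
\begin{itemize}
\item[(i)] For every $a > 0$, there are $w$ and $R$ with $\pi(w) = f_a$ and
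$L(w) = RR^T$.
\item[(ii)] For every $x$ with $0 \le x \le e$, there are $V$ and $\beta$
such that $\pi(w)(x) = VV^T \bullet L(w) + \beta^2$ for all $w$.
\end{itemize}
The first says that $f_a \in \Cc$. The second is Lemma \ref{lem:dual} for the
affine function $w \mapsto \pi(w)(x)$. By transfer, both hold over
$\mathbb{H}$. Choose $w$, $R$, $V$, and $\beta$ over $\mathbb{H}$ for
\[
a = (\tau_1^{-1},\tau_2^{-1},\tau_3^{-1},\tau_4^{-1}), \qquad
x = (1 - \tau_1, \ 1 - \tau_2, \ \tau_3, \ \tau_4, \ 0, \ldots, 0).
\]

For $z \in \R^4$ with $z > 0$, the map
$\sigma_z(u) := \sum_\gamma u_\gamma z^{-\gamma} \tau^\gamma$ is an
automorphism of $\mathbb{H}$ that fixes $\R$, and $\sigma_z(a_i) = z_i/\tau_i$.
The equations in (i) are polynomial equations in $(a,w,R)$ with real
coefficients. Applying $\sigma_z$ entrywise therefore gives
\[
\pi(\sigma_z(w)) = f_{\sigma_z(a)}, \qquad
L(\sigma_z(w)) = \sigma_z(R)\sigma_z(R)^T.
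\]
Using (ii) at the point $\sigma_z(w)$, we obtain
\begin{equation}\label{equ:hahn}
q(z_1,z_2,1,z_3,z_4) = f_{\sigma_z(a)}(x)
= \sum_{i,j} \big( V^T\sigma_z(R) \big)_{ij}^2 + \beta^2.
\end{equation}

The left-hand side is a real number. Leading terms of squares cannot cancel,
so none of the series squared in (\ref{equ:hahn}) has a negative exponent in
its support. For such series, the constant coefficient of the square is the
square of the constant coefficient. Hence (\ref{equ:hahn}) remains true when
each of these series is replaced by its constant coefficient.

The constant coefficient of $\beta$ does not depend on $z$. For an entry $v$
of $V$ and an entry $u$ of $R$, the constant coefficient of $v\,\sigma_z(u)$
is $\sum_\gamma v_{-\gamma} u_\gamma z^{-\gamma}$. The set of $\gamma$ with
$v_{-\gamma}u_\gamma \ne 0$ does not depend on $z$. It is finite, because
both it and its negative are well ordered. So all the constant coefficients
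are generalized polynomials in $z$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{pro:nosos}}\label{sec:proofsos}

Step 2 below follows the argument for the Horn form recorded in \cite{BKT}.
There it produces a contradiction around an odd cycle. The form $q$ has no
such cycle, and the contradiction comes instead from Step 3.

\begin{proof}[Proof of Proposition \ref{pro:nosos}]
\textbf{Step 1 (homogenization).} Suppose a representation exists. Substitute
$z = (y_1,y_2,y_4,y_5)/y_3$ and multiply by $y_3^2$ to get
\begin{equation}\label{equ:sos}
q(y) = \sum_k r_k(y)^2 \qquad \forall \ y > 0,
\end{equation}
where every monomial of every $r_k$ has total degree $1$. Distinct monomials
are linearly independent on the positive orthant. If the least exponent
$\gamma$ of some $y_i$ among all the $r_k$ were negative, then the
coefficient of $y_i^{2\gamma}$ on the right would be a nonzero sum of
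squares, whereas on the left it is zero. So all exponents are nonnegative,
and (\ref{equ:sos}) extends by continuity to all $y \ge 0$.

\textbf{Step 2 (three consecutive variables).} Fix $i \in \{1,2,3\}$, and set
all variables other than $y_i$, $y_{i+1}$, and $y_{i+2}$ to zero. Then $q$
becomes $(y_i - y_{i+1} + y_{i+2})^2$, so each $r_k$ vanishes when
$y_{i+1} = y_i + y_{i+2}$. Let $D$ be a common denominator of all exponents,
and put $y_j = w_j^D$. The restriction of $r_k$ becomes a form of degree $D$
that vanishes at infinitely many points of the projective plane curve
$w_i^D - w_{i+1}^D + w_{i+2}^D = 0$. This curve is smooth, hence irreducible.
By B\'ezout's theorem, the restriction of $r_k$ is a constant multiple of
$y_i - y_{i+1} + y_{i+2}$.

Comparing $i = 1,2,3$, we find a number $\lambda_k$ such that the
coefficients of $y_1,\ldots,y_5$ in $r_k$ are
$\lambda_k, -\lambda_k, \lambda_k, -\lambda_k, \lambda_k$. Moreover,
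$r_k(y_1,y_2,0,0,0) = \lambda_k(y_1 - y_2)$.

\textbf{Step 3 (expansion at a zero).} Let $y = (1 + s,1,0,0,t)$ with
$|s| < 1$ and $t \ge 0$. Then $q(y) = s^2 + t^2$. Group the monomials of
$r_k$ by their exponent $\gamma \in [0,1]$ in $y_5$. By Step 2, those with
$\gamma = 0$ contribute $\lambda_k s$. The only monomial with $\gamma = 1$ is
$y_5$ itself, which contributes $\lambda_k t$. Thus
\[
r_k(y) = \lambda_k(s + t) + \sum_{0 < \gamma < 1} t^\gamma \rho_{k\gamma}(s),
\]
where the sum is finite and each $\rho_{k\gamma}$ is smooth near $s = 0$.

At $s = 0$, equation (\ref{equ:sos}) gives $|r_k(y)| \le t$. Letting
$t \downarrow 0$ forces $\rho_{k\gamma}(0) = 0$ for all $\gamma \in (0,1)$,
so $\rho_{k\gamma}(s) = O(|s|)$. Now take $s = -t$. Then $r_k(y) = o(t)$ as
$t \downarrow 0$ for every $k$, while $q(y) = 2t^2$. This contradicts
(\ref{equ:sos}).
\end{proof}

\section{Conclusions}\label{sec:conclusion}

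Submodularity alone makes quadratic minimization over $[0,1]^n$ strongly
polynomial, just as it does over $\{0,1\}^n$. The two settings differ in
their convex descriptions. The binary problem has a compact linear
formulation, whereas the continuous problem has a semidefinite relaxation
that is tight on all instances only when $n \le 3$. In particular, the cones
$\Kc_n$ with $n \ge 4$ admit strongly polynomial separation but no
semidefinite representation.

Our algorithm is a complexity result and not a practical method: our analysis
bounds its networks only by $O(n^{12})$ nodes, and we have not tried to
optimize the exponents. It would be valuable to find a much faster algorithm.
We also leave open whether Theorem \ref{the:poly} extends from the box to
other polytopes closed under $\vee$ and $\wedge$, such as those defined by
ordering constraints $x_i \le x_j$ on prices.

\end{document}
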